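\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[tm]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}
\def\cC{\mathcal C}\def\cK{\mathcal K}\def\cG{\mathcal G}
\def\cA{\mathcal A}\def\cM{\mathcal M}
\def\g{\mathfrak g}\def\m{\mathfrak m}\def\s{\mathfrak s}\def\z{\mathfrak z}
\def\fu{\mathfrak u}\def\fl{\mathfrak l}\def\ft{\mathfrak t}
\def\fk{\mathfrak k}\def\fa{\mathfrak a}
\def\Env{\operatorname{\sf Env}}\def\env{\operatorname{\sf env}}
\def\Spec{\operatorname{\sf Spec}}\def\ad{\operatorname{ad}}
\def\wt{\widetilde}

\begin{document}

\title{PONTRYAGIN DUALITY FOR BANACH--LIE GROUPS,\\ WITH APPLICATIONS TO LOOP GROUPS\\ AND GAUGE GROUPS}
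\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In 1952 M.~F.~Smith \cite{Sm} proved that the additive group of every real Banach space satisfies the Pontryagin duality theorem. So duality can survive without local compactness, and S.~S.~Akbarov later developed this fact into the theory of stereotype spaces \cite{Ak03}. That theory also offers a way to drop Pontryagin's other hypothesis, commutativity. A group $G$ is replaced by its algebra $\cC^\star(G)$ of compactly supported measures, and the Fourier transform by the continuous envelope $\Env$ of \cite{Ak16}. Duality then means that the diagram
\begin{equation}\tag{A}\label{A}
\begin{array}{ccc}
\cC^\star(G)&\xrightarrow{\ \Env\ }&\Env\cC^\star(G)\\[4pt]
{\scriptstyle\star}\big\uparrow& &\big\downarrow{\scriptstyle\star}\\[4pt]
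\cC(G)&\xleftarrow{\ \Env\ }&\cK(G)
\end{array}
\end{equation}
closes up and has Hopf algebras, in the categorical sense, at all four corners. In this case we call $G$ {\it reflexive}. The Haar measure plays no part in the definition.

The earlier work on this scheme is as follows.
\begin{itemize}
\item[1)] Yu.~N.~Kuznetsova \cite{Ku} established \eqref{A} for Moore groups, i.e.\ locally compact groups whose irreducible representations are finite-dimensional. Her proof was corrected by Akbarov \cite{Ak18}.
\item[2)] Analogues of \eqref{A} for the holomorphic and the smooth envelopes were obtained for certain finite-dimensional Lie groups by Akbarov \cite{Ak08,Ak13} and O.~Yu.~Aristov \cite{Ar20}.
\item[3)] H.~Wang \cite{Wa} attached locally convex Hopf algebras to groups that need not be locally compact. The duality there is the passage to the dual space, with no envelope.
\end{itemize}
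The groups in 1) and 2) are locally compact, so the theory of Kac algebras covers them too. The natural test of a duality that does not use the Haar measure is a non-commutative group that has none. Is there a common generalization of the theorems of Smith and Kuznetsova, and how far does it reach? We determine its exact range at the level of Banach--Lie algebras, and we solve the global problem for gauge groups.

For a metrizable group $G$ such that $\Env\cC^\star(G)$ is a Hopf algebra, we show that going round \eqref{A} gives the algebra $\cC(\wt G)$ of a {\it second dual group} $\wt G$. The group $G$ is reflexive exactly when the natural map $G\to\wt G$ is an isomorphism. We call $G$ {\it nearly reflexive} if this map is a local isomorphism.

\begin{main}\label{I}
For a Banach--Lie algebra $\g$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\g$ is isomorphic to a closed subalgebra of $\cC(X,\fu(N))$ for some compact space $X$ and some $N\in\N$;
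\item[(ii)] $\g$ is the Lie algebra of a nearly reflexive Banach--Lie group;
\item[(iii)] $\g$ is isomorphic to a closed subalgebra of the Lie algebra of a reflexive Banach--Lie group.
\end{itemize}
If they hold, the simply connected group with Lie algebra $\g$ is nearly reflexive. Its second dual $\varGamma(\g)$ is a Banach--Lie group with Lie algebra $\g$, and the identity component of $\varGamma(\g)$ is reflexive if and only if $\varGamma(\g)$ is connected.
\end{main}

For $N=1$ condition (i) describes all Banach spaces, as in Smith's theorem. In finite dimensions it describes the compact Lie algebras, as in the Freudenthal--Weil theorem. Between these two cases a new effect appears: the second dual can have more components than the group.

\begin{main}\label{II}
Let $\cG$ be the group of continuous sections of a locally trivial bundle of simply connected compact Lie groups over a compact space, and let $\cG_0$ be its identity component. Then
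\[
\wt{\cG_0}=\cG,
\]
and the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\cG$ is reflexive;
\item[(ii)] some Banach--Lie group with the same Lie algebra as $\cG$ is reflexive;
\item[(iii)] $\cG$ is connected.
\end{itemize}
\end{main}

In particular, for a simply connected compact Lie group $K$ the loop group $\cC(S^1,K)$ is reflexive, and so are the gauge groups over compact surfaces. The group $\cC(S^n,K)$ is reflexive if and only if $\pi_n(K)=0$. When $\pi_n(K)\ne0$, none of the successive dual Hopf algebras is reflexive (Theorem \ref{iter}). So a dual object need not satisfy the duality.

Outside the locally compact class one has to know what the envelope actually is. In \cite{Ak16} it is extracted from the Kuznetsova envelope by a transfinite procedure, the nodal decomposition. We show that this step is never needed.

\begin{main}\label{III}
For every involutive stereotype algebra $A$, the completion of $A$ with respect to its continuous $C^*$-seminorms is barrelled. It coincides with the Kuznetsova envelope and with the continuous envelope of $A$.
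\end{main}

This also proves the statement on the Kuznetsova envelope that the Errata to \cite{Ak16} list as unproved.

Several ingredients have predecessors. The group $\wt G$ is a version of Chu's quasi-dual \cite{Chu}. The description of irreducible representations of gauge groups by evaluations is due to K.-H.~Neeb and H.~Sepp\"anen \cite{NS} and to B.~Janssens and Neeb \cite{JN}. Proposition \ref{hopf} adapts Aristov's description of strict $C^*$-algebras \cite{Ar94}. Theorem \ref{III} is modelled on the Nachbin--Shirota theorem. A cohomotopy obstruction to the reflexivity of free abelian groups was found by V.~Pestov \cite{Pe}.

We do not list all reflexive groups with a given Lie algebra. Already for abelian $\g$ that would require a description of the Pontryagin reflexive quotients of Banach spaces by discrete subgroups. The holomorphic and smooth envelopes are not treated here.

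\section*{Agreements and Notations}
\addcontentsline{toc}{section}{Agreements and Notations}

For stereotype spaces we follow \cite{Ak03,Ak16}. Thus $X^\star$ is the dual space with the topology of uniform convergence on totally bounded sets, and $\star$ interchanges the tensor products $\circledast$ and $\odot$. We use three standard facts, taken from these papers and from \cite{Ja}.
\begin{itemize}
\item[(S1)] A complete barrelled space is stereotype. In a stereotype space, a closed absolutely convex set is a neighbourhood of zero as soon as finitely many of its translates cover each totally bounded set.
\item[(S2)] $X\odot Y$ is the pseudosaturation of the Schwartz product $X\varepsilon Y$, the space of operators $X^\star\to Y$. So $X\odot Y=X\varepsilon Y$ whenever the latter is stereotype, for instance for Fr\'echet spaces. If one of two Fr\'echet spaces has the approximation property, this is their completed injective tensor product.
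\item[(S3)] For a metrizable space $M$, the algebra $\cC(M)$ with the compact-open topology is complete and barrelled, and its spectrum is homeomorphic to $M$. Moreover $\cC(M)\varepsilon Y=\cC(M,Y)$ for every complete space $Y$.
\end{itemize}

Associative algebras are complex and, unless stated otherwise, unital. Lie algebras are real. A {\it representation} of a topological group is always a norm-continuous unitary representation. A representation of a Banach--Lie algebra is a bounded homomorphism into the skew-adjoint operators on a Hilbert space. For a simply connected Banach--Lie group the two notions correspond under $\pi\mapsto d\pi$. A closed subalgebra of the Lie algebra of a Banach--Lie group is itself the Lie algebra of a simply connected Banach--Lie group \cite{Ne}.

A $C^*$-algebra is {\it subhomogeneous} if its irreducible representations have dimension at most $d$ for some $d$. Equivalently, it satisfies the standard polynomial identity of degree $2d$. This property passes to subalgebras and quotients. Our reference for $C^*$-algebras is \cite{Di}.

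\section{The continuous envelope as a completion}

\begin{itemize}
\item[$\bullet$] A morphism $\sigma:A\to A'$ of involutive stereotype algebras is an {\it extension} if it has dense image and every morphism from $A$ into a $C^*$-algebra factors through $\sigma$. The {\it continuous envelope} $\env:A\to\Env A$ is an extension which factors through every other extension \cite{Ak16}.
\end{itemize}

\subsection{Barrelledness}

Let $\mathcal P$ be the set of continuous $C^*$-seminorms on $A$, let $A_p$ be the $C^*$-algebra defined by $p\in\mathcal P$, and let
\[
E=\varprojlim A_p
\]
be the projective limit in the category of locally convex spaces. The Kuznetsova envelope is, by definition, the pseudosaturation of $E$. The image of $A$ is dense in $E$, and all the maps $E\to A_p$ are surjective \cite{Ph}.

\begin{proof}[Proof of Theorem \ref{III}]
Let $F$ be a pointwise bounded set of continuous functionals on $E$. We must show that it is equicontinuous.

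Each $f\in F$ is a functional on some $A_p$. Divide $A_p$ by the largest closed ideal on which $f$ vanishes, and let $p_f\in\mathcal P$ be the resulting seminorm. Then $f$ is $p_f$-continuous, and $p_f(x)\ne0$ means that $f(axb)\ne0$ for some $a,b\in E$. Let $\varSigma$ be the class of irreducible representations of the algebras $A_{p_f}$, $f\in F$, and put
\[
q(x)=\sup_{f\in F}p_f(x)=\sup_{\sigma\in\varSigma}\|\sigma(x)\|\in[0,\infty].
\]

1. {\it There is no sequence $x_k\in E$ such that $q(x_k)\ne0$ for all $k$, while each $p\in\mathcal P$ vanishes at almost all $x_k$.} Suppose there is one. Multiplying $x_k$ on both sides, we may assume that $f_k(x_k)\ne0$ for some $f_k\in F$. The map $(\lambda_k)\mapsto\sum\lambda_kx_k$ from $\C^\N$ to $E$ is continuous. So $F$ gives a pointwise bounded, hence equicontinuous, set of functionals on $\C^\N$. Such a set involves only finitely many coordinates, which is a contradiction.

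2. {\it The seminorm $q$ is finite and continuous on $A$.} Suppose not. Apply (S1) to the closed absolutely convex set $\{a\in A:q(a)\le1\}$. We get an infinite totally bounded set $S_0\subseteq A$ with $q(a-b)>1$ for all distinct $a,b\in S_0$. Write $d_\sigma(a,b)=\|\sigma(a-b)\|$.

Given $S_{k-1}$, choose $a,b\in S_{k-1}$ and $\sigma_k\in\varSigma$ with $d_{\sigma_k}(a,b)>1$. By total boundedness there is an infinite set $S_k\subseteq S_{k-1}$ of $d_{\sigma_k}$-diameter less than $1/3$. One of the points $a,b$ lies at distance greater than $1/3$ from every point of $S_k$. Call it $c_k$. Then
\[
d_{\sigma_k}(c_k,c_l)>1/3,\qquad l>k.
\]
By Ramsey's theorem we can pass to a subsequence for which one of two cases holds. If $d_{\sigma_k}(c_j,c_k)>1/6$ for all $j<k$, put $\tau_k=\sigma_k$. If $d_{\sigma_k}(c_j,c_k)\le1/6$ for all $j<k$, put $\tau_{k+1}=\sigma_k$. In both cases
\[
d_{\tau_k}(c_j,c_k)>1/6,\qquad j<k.
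\]
Let $y_{jk}\in E$ be the positive part of $(c_j-c_k)^*(c_j-c_k)-1/36$, so that $\tau_k(y_{jk})\ne0$. Since $\tau_k$ is irreducible, there is a product
\[
x_k=y_{1k}\,b_1\,y_{2k}\,b_2\cdots y_{k-1,k},\qquad b_i\in E,
\]
with $\tau_k(x_k)\ne0$. If $p(x_k)\ne0$ for some $p\in\mathcal P$, then $p(c_j-c_k)>1/6$ for all $j<k$. As $S_0$ is totally bounded, for a given $p$ this happens only for finitely many $k$. This contradicts step 1.

3. Thus $q\in\mathcal P$, and $F$ is a pointwise bounded set of functionals on the Banach space $A_q$. So $F$ is equicontinuous, and $E$ is barrelled. By (S1), $E$ is stereotype, hence equal to the Kuznetsova envelope.

The map $A\to E$ is clearly an extension. If $A\to A'$ is another one, the maps $A\to A_p$ extend to $A'$. These extensions are compatible by density, so they define a morphism $A'\to E$. Hence $E=\Env A$.
\end{proof}

\subsection{Commutative algebras}

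Let $A$ be commutative, and let $\Spec A\subseteq A^\star$ be the space of its involutive characters. The continuous $C^*$-seminorms on $A$ are the suprema over the compact sets $T\subseteq\Spec A$, and the corresponding $C^*$-algebras are $\cC(T)$ \cite{Ak16}. So Theorem \ref{III} gives the following statement, which was proved in \cite{Ak16} for paracompact locally compact spectra.

\begin{cor}\label{gelfand}
If $A$ is commutative and $\Spec A$ is a $k$-space, then the Gelfand transform $A\to\cC(\Spec A)$ is the continuous envelope of $A$.
\end{cor}

\section{Duality for metrizable groups}

\subsection{The group algebra and its envelope}

Let $G$ be a metrizable group. By (S2) and (S3), $\cC(M)\odot\cC(M')=\cC(M\times M')$ for metrizable spaces $M,M'$. Therefore $\cC(G)$ is an involutive Hopf algebra in $({\tt Ste},\odot)$, as in \cite{Wa}, and its dual $\cC^\star(G)$ is an involutive Hopf algebra in $({\tt Ste},\circledast)$. The delta-functionals span a dense subspace of $\cC^\star(G)$. By (S3), the morphisms of $\cC^\star(G)$ into a $C^*$-algebra correspond to the continuous homomorphisms of $G$ into its unitary group.

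\begin{itemize}
\item[$\bullet$] Following \cite{Ak18}, an involutive Hopf algebra $H$ in $({\tt Ste},\circledast)$ is {\it reflexive} if
\begin{itemize}
\item[(R1)] $\Env H$ is an involutive Hopf algebra in $({\tt Ste},\odot)$, and $\env:H\to\Env H$ is a homomorphism of Hopf algebras;
\item[(R2)] the dual map $\env^\star:(\Env H)^\star\to H^\star$ is a continuous envelope.
\end{itemize}
Whenever (R1) holds, $H^\dagger=(\Env H)^\star$ is called the {\it dual Hopf algebra}. The group $G$ is {\it reflexive} if $\cC^\star(G)$ is.
\end{itemize}

Fix a decreasing base $U_1\supseteq U_2\supseteq\cdots$ of neighbourhoods of $1\in G$. Let $\pi_n$ be the direct sum of all cyclic representations $\pi$, up to equivalence, with $\|\pi(g)-1\|\le1$ on $U_n$. If $g,g^2,\dots,g^k\in U_n$, then the spectrum of $\pi_n(g)$ lies in the arc $|\arg\lambda|\le\pi/3k$. So $\pi_n$ is norm-continuous.

Let $E_n$ be the $C^*$-algebra generated by $\pi_n(G)$. Every representation of $G$ extends to some $E_n$, so Theorem \ref{III} shows that
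\[
E(G):=\Env\cC^\star(G)=\varprojlim E_n
\]
is a Fr\'echet algebra. A representation of $G$ and its extension to $E(G)$ will be denoted by the same letter.

\subsection{Groups of Moore type}

\begin{itemize}
\item[$\bullet$] We say that $G$ is {\it of Moore type} if each of its representations generates a subhomogeneous $C^*$-algebra, i.e.\ if all the algebras $E_n$ are subhomogeneous.
\end{itemize}

\begin{prop}\label{hopf}
The algebra $\cC^\star(G)$ satisfies {\rm(R1)} if and only if $G$ is of Moore type.
\end{prop}

\begin{proof}
Write $E=E(G)$, and let $\|\cdot\|_\varepsilon$ denote the injective tensor norm.

1. Suppose that (R1) holds. The multiplication is continuous on $E\odot E$, so for each $n$ there are $m\ge n$ and $C$ such that
\[
\Big\|\sum x_jy_j\Big\|_{E_n}\le C\,\Big\|\sum x_j\otimes y_j\Big\|_\varepsilon,\qquad x_j,y_j\in E_m.
\]
Let $\sigma$ be an irreducible representation of $E_n$, and let $e_1,\dots,e_d$ be orthonormal vectors in its space. Kadison's transitivity theorem gives $b_j\in E_m$ with $\sigma(b_j)e_1=e_j$ and $\sigma(b_j)^*e_k=\delta_{jk}e_1$. The element $s=\sum b_jb_j^*$ fixes every $e_k$. So the elements $a_j=\max(s,1)^{-1/2}b_j$ satisfy
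\[
\sum a_ja_j^*\le1,\qquad\sigma(a_j)e_1=e_j.
\]
The inequality gives $\|\sum\lambda_ja_j\|^2\le\sum|\lambda_j|^2$. Hence $\sum|f(a_j)|^2\le1$ for every functional $f$ of norm at most $1$, and the same holds for the $a_j^*$. Thus $\|\sum a_j^*\otimes a_j\|_\varepsilon\le1$. On the other hand, $\langle\sigma(\sum a_j^*a_j)e_1,e_1\rangle=d$. So $d\le C$.

2. Suppose that all the $E_n$ are subhomogeneous. They are nuclear, so $E$ has the approximation property, and $E\odot E$ is the completed injective tensor product.

Let $t=\sum x_j\otimes y_j\in E_n\otimes E_n$, and let $\sigma,\tau$ be irreducible representations of $E_n$, of dimension at most $d$. The matrix entries of $(\sigma\otimes\tau)(t)$ are bounded by $\|t\|_\varepsilon$, and those of $\sigma(\sum x_jy_j)$ by $d\|t\|_\varepsilon$. So the multiplication extends to $E\odot E$, and $\|\cdot\|_\varepsilon$ is equivalent to the spatial $C^*$-norm.

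The comultiplication $\varDelta(g)=g\otimes g$ is continuous because $\pi_n\otimes\pi_n$ is a representation. The counit is the trivial representation. The antipode $S(g)=g^{-1}$ is continuous because $\pi_n(Sa)$ is the transpose of $\overline{\pi_n}(a)$. The Hopf axioms hold on the span of $G$, hence everywhere by density.
\end{proof}

\subsection{The second dual group}

Let $G$ be of Moore type, and put $\cK(G)=\cC^\star(G)^\dagger=E(G)^\star$. This is the algebra of coefficients of representations, with pointwise multiplication and conjugation.

\begin{itemize}
\item[$\bullet$] The {\it second dual group} of $G$ is
\[
\wt G=\{u\in E(G):\ u\text{ is unitary},\ \varDelta(u)=u\otimes u\},
\]
with the metrizable topology induced from $E(G)$. There is a natural continuous homomorphism $G\to\wt G$.
\end{itemize}
Finite-dimensional representations separate the points of $E(G)$, and their tensor products separate the points of $E(G)\odot E(G)$. So a unitary $u$ lies in $\wt G$ if and only if
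\begin{equation}\label{mult}
(\sigma\otimes\tau)(u)=\sigma(u)\otimes\tau(u)
\end{equation}
for all finite-dimensional representations $\sigma,\tau$ of $G$.

\begin{tm}\label{crit}
If $G$ is of Moore type, then $\Env\cK(G)=\cC(\wt G)$. A metrizable group $G$ is reflexive if and only if it is of Moore type and $G\to\wt G$ is an isomorphism of topological groups.
\end{tm}

\begin{proof}
The characters of $\cK(G)$ are the non-zero $u\in E(G)$ with $\varDelta(u)=u\otimes u$. For such $u$ the antipode axiom gives $S(u)=u^{-1}$. The character is involutive when $S(u)=u^*$, i.e.\ when $u$ is unitary. So $\Spec\cK(G)=\wt G$, and Corollary \ref{gelfand} applies.

The map $\env^\star$ is the composition $\cK(G)\to\cC(\wt G)\to\cC(G)$. It is an envelope exactly when the second arrow is an isomorphism. By (S3) this means that $G\to\wt G$ is a homeomorphism. It remains to use Proposition \ref{hopf}.
\end{proof}

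\medskip
\centerline{\bf Properties of the second dual group:}
\begin{itemize}\it
\item[$1^\circ$.] A continuous homomorphism $\varphi:G\to H$ of groups of Moore type induces a continuous homomorphism $\wt\varphi:\wt G\to\wt H$ with $\pi(\wt\varphi u)=(\pi\circ\varphi)(u)$. It is injective if every representation of $G$ is contained in one of the form $\pi\circ\varphi$.
\item[$2^\circ$.] If $G$ and $H$ are of Moore type, then so is $G\times H$, and $\wt{G\times H}=\wt G\times\wt H$.
\item[$3^\circ$.] If $G$ is abelian, with character group $G^\bullet$, then $E(G)=\cC(G^\bullet)$ and $\wt G=G^{\bullet\bullet}$. In particular, real Banach spaces and discrete abelian groups are reflexive. Compact Lie groups are reflexive as well.
\item[$4^\circ$.] An open normal subgroup $H$ of a reflexive group $G$ is reflexive.
\end{itemize}

\begin{proof}
1. The map $\varphi$ induces a homomorphism of Hopf algebras $E(G)\to E(H)$. Under the stated condition it is injective.

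2. Take a $C^*$-algebra generated by two commuting subhomogeneous subalgebras. Its irreducible representations are tensor products of irreducible representations of these subalgebras. So $G\times H$ is of Moore type. The inclusions and the projections give continuous maps
\[
\wt G\times\wt H\to\wt{G\times H}\to\wt G\times\wt H,
\]
whose composition is the identity. The second map is injective by \eqref{mult}.

3. We have $\Spec\cC^\star(G)=G^\bullet$, and this is a $k$-space because $G$ is metrizable \cite{Au,Ch}. Apply Corollary \ref{gelfand} and \eqref{mult}. The examples are the theorems of Smith, Pontryagin and Tannaka (for the last, see \cite{Ku}).

4. Since $G$ is a topological subgroup of the unitary group of $E(G)$, it has a base of conjugation invariant neighbourhoods of $1$. Therefore a representation of $H$ induces a norm-continuous representation of $G$, as in \cite{Ku}: its restriction to $H$ is the sum of the conjugates of the given representation. So $H$ is of Moore type, and by $1^\circ$ the map $\wt H\to\wt G=G$ is injective. Its image acts trivially on $\ell^2(G/H)$, hence lies in $H$. This gives a continuous inverse of $H\to\wt H$.
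\end{proof}

\section{Subhomogeneous Lie algebras}

\begin{itemize}
\item[$\bullet$] We call a Banach--Lie algebra {\it subhomogeneous} if it satisfies condition (i) of Theorem \ref{I}.
\end{itemize}

\subsection{The bidual}

Let $\g$ be a closed subalgebra of $\cC(X,\fu(N))$. The Banach bidual of $\cC(X,M_N)$ is a von Neumann algebra $\cM=\cC(\varOmega,M_N)$. Let $\m\cong\g^{**}$ be the weak$^*$ closure of $\g$ in $\cM$. By the Hahn--Banach theorem,
\begin{equation}\label{cap}
\m\cap\cC(X,M_N)=\g.
\end{equation}
Multiplication in a von Neumann algebra is separately weak$^*$ continuous, so $\m$ is a Lie algebra. For the same reason {\it every representation of $\g$ extends to a representation of $\m$}, namely by weak$^*$ continuity.

The ideals of $\g$ may be arranged in a complicated way. The next theorem shows that $\m$ is much simpler.

\begin{tm}\label{bidual}
There is an isomorphism of Banach--Lie algebras
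\[
\m\cong\z\oplus\cC(\varOmega_1,\fl_1)\oplus\dots\oplus\cC(\varOmega_r,\fl_r),
\]
where $\z$ is abelian, the $\fl_j$ are compact semisimple Lie algebras, and the $\varOmega_j$ are totally disconnected compact spaces.
\end{tm}

We shall use twice the fact that $\fu(k)$ has only finitely many conjugacy classes of semisimple subalgebras. We also need the following special case.

\begin{lm}\label{module}
Let $\cC(T)$ be a commutative von Neumann algebra. Let $\ft\subseteq\cC(T,\fu(k))$ be a weak$^*$ closed Lie subalgebra with zero centre, which is also a $\cC(T,\R)$-submodule. Then $\ft$ is a finite direct sum of algebras $\cC(T_j,\fl_j)$, with $\fl_j$ compact semisimple and $T_j$ clopen in $T$.
\end{lm}

\begin{proof}
Choose a basis of $\fu(k)$. The square matrices over $\cC(T)$ whose columns lie in $\ft+i\ft$ form a weak$^*$ closed right ideal, and such an ideal is generated by a projection. So $\ft$ is the space of sections of a continuous field $t\mapsto\fl_t$ of subalgebras of $\fu(k)$.

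The dimension of the centre of $\fl_t$ is upper semicontinuous, hence locally constant on a dense open set. If it were a positive constant on some open set, the centres would form a vector bundle there, and $\ft$ would have a non-zero central element. So $\fl_t$ is semisimple for a dense set of points $t$.

The semisimple subalgebras form finitely many compact $U(k)$-orbits. Hence every $\fl_t$ is semisimple, and $T$ splits into finitely many clopen sets $T_j$, on each of which $\fl_t$ stays in the orbit of one subalgebra $\fl_j$. The orbit map has local sections and $T$ is totally disconnected. So on $T_j$ we can write $\fl_t=v(t)\fl_jv(t)^*$ with a continuous $v:T_j\to U(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bidual}]
1. {\it The algebra generated by the adjoint action.} Give $M_N$ the Hilbert--Schmidt norm $|\cdot|$. The von Neumann algebra $\cC(\varOmega,\operatorname{End}M_N)$ acts on $\cM$, and the action is separately weak$^*$ continuous. This algebra contains the skew-adjoint elements $\ad\xi$, $\xi\in\m$. Let $\cA_0$ be the algebra they generate, with no unit adjoined, and let $\overline{\cA_0}$ be its weak$^*$ closure.

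The algebra $\overline{\cA_0}$ preserves $\m_\C=\m+i\m$. The annihilator of $\m_\C$ is a weak$^*$ closed ideal in it. Let $\cA$ be the complementary direct summand, let $e$ be its unit, and put
\[
D\xi=e\cdot\ad\xi\in\cA,\qquad\xi\in\m_\C.
\]
Then $\cA$ acts faithfully on $\m_\C$, and $D\xi$ acts there as $\ad\xi$.

On $\m_\C$ the element $e$ acts as the unit of $\overline{\cA_0}$ does. That unit commutes with the involution $\xi\mapsto\xi^*$, because the involution normalizes $\cA_0$. So $e\m\subseteq\m$, and
\[
\m=\z\oplus\s,\qquad\z=(1-e)\m,\quad\s=e\m.
\]
Here $\z$ is central, and $\s$ is a weak$^*$ closed ideal containing $[\m,\m]$.

2. {\it The map $D$ is bounded below on $\s$.} Below, $C$ denotes constants depending only on $N$. For $\omega\in\varOmega$, let $\m_\omega\subseteq\fu(N)$ be the algebra of values of $\m$ at $\omega$. It is the sum of its centre and a semisimple ideal. Let $P_\omega$ be the projection onto that ideal. By the finiteness of conjugacy classes,
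\[
|P_\omega\xi(\omega)|\le C\,\big\|\ad\xi(\omega)|_{\m_\omega}\big\|\le C\,\|D\xi\|,\qquad\xi\in\m.
\]
The second inequality holds because $\ad\xi(\omega)$ and $(D\xi)(\omega)$ agree on $\m_\omega$.

For $a\in\cA_0$ the operator $a(\omega)$ kills the centre of $\m_\omega$. Hence $\|a\xi\|\le C\|a\|\,\|D\xi\|$. By Kaplansky's density theorem, the unit of $\overline{\cA_0}$ is a weak$^*$ limit of contractions from $\cA_0$. Therefore
\[
\|e\xi\|\le C\,\|D\xi\|,\qquad\xi\in\m.
\]
So $D$ maps $\s$ isomorphically onto a Lie algebra $\ft$ of skew-adjoint elements of $\cA$. Since $D$ is weak$^*$ continuous, $\ft$ is weak$^*$ closed by the Krein--\v Smulian theorem. A central element $\xi\in\s$ has $D\xi=0$, so $\ft$ has zero centre.

3. {\it The algebra $\ft$ is a module.} Let $c$ be central in $\cA$. For $\xi,\eta\in\m_\C$,
\[
[c\xi,\eta]=-(D\eta)\,c\,\xi=-c\,(D\eta)\,\xi=c\,[\xi,\eta].
\]
By faithfulness, $D(c\xi)=c\,D\xi$. So $\ft+i\ft=D\m_\C$ is a module over the centre of $\cA$. Its skew-adjoint part $\ft$ is then a module over the self-adjoint central elements.

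Finally, $\cA$ is a subhomogeneous von Neumann algebra, hence a finite direct sum of algebras $\cC(T,M_k)$. The module $\ft$ splits accordingly, and Lemma \ref{module} applies to each summand.
\end{proof}

\subsection{Representations}

\begin{tm}\label{moore}
A connected Banach--Lie group with a subhomogeneous Lie algebra $\g$ is of Moore type.
\end{tm}

\begin{proof}
Every representation of $\g$ extends to $\m$. So it is enough to show that a representation $\rho$ of $\m=\z\oplus\bigoplus\cC(\varOmega_j,\fl_j)$ generates a subhomogeneous $C^*$-algebra.

Let $h_j\in\fl_j$ be $i$ times the sum of the simple coroots. On a vector of highest weight $\lambda$ it acts by $i|\lambda|$, where $|\lambda|$ is the sum of the coordinates of $\lambda$ in the basis of fundamental weights. Let $h\in\m$ be the function equal to $h_j$ on $\varOmega_j$.

Take a finite clopen partition $\varPi$ of each $\varOmega_j$. The functions that are constant on the pieces form a compact semisimple subalgebra $\s_\varPi$, which contains $h$. An irreducible component of $\rho|_{\s_\varPi}$ is a tensor product of irreducible representations with highest weights $\lambda_P$, one for each piece $P$. Evaluating $\rho(h)$ on its highest vector gives
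\[
\sum_P|\lambda_P|\le\|\rho(h)\|.
\]
This bounds the number of non-trivial factors and their highest weights. So the dimension of the component is at most some number $d$ that does not depend on $\varPi$.

Consequently the algebra generated by $\rho(\s_\varPi)$ and the central elements $\rho(\z)$ satisfies the standard identity of degree $2d$. These algebras form a directed family, and their union is dense in the $C^*$-algebra generated by $\rho(\m)$.
\end{proof}

\section{Gauge groups}

In this section $\cG$ is the group from Theorem \ref{II}. We denote the base by $X$, the fibres by $K_x$, and their Lie algebras by $\fk_x$. Each $\fk_x$ carries minus the Killing form as a scalar product. Let $\g$ be the Lie algebra of $\cG$, and let $G$ be the universal cover of $\cG_0$.

Cover $X$ by finitely many closed sets over which the bundle is trivial, and use the adjoint representation of the fibre. This shows that $\g$ is subhomogeneous. By Theorem \ref{moore}, both $G$ and $\cG_0$ are of Moore type.

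\subsection{Evaluation representations}

The first part of the next lemma is known in various forms \cite{NS,JN}. We include the short proof.

\begin{lm}\label{eval}
\begin{itemize}
\item[(a)] Every finite-dimensional representation $\sigma$ of $G$ factors through the evaluation map $G\to\prod_{x\in F}K_x$ for some finite set $F\subseteq X$.
\item[(b)] For $g\in\cG$ and a finite set $F\subseteq X$ there is $g_0\in\cG_0$ equal to $g$ near $F$.
\end{itemize}
\end{lm}

\begin{proof}
(a) Let $\fa=\ker d\sigma$. Over a trivializing open set choose an orthonormal frame $e_i$, so that $\sum(\ad e_i)^2=-1$. Let $f,\varphi$ be real functions supported in this set, with $\varphi f=f$. Then
\[
f\xi=-\sum_i[fe_i,[\varphi e_i,\xi]],\qquad\xi\in\g.
\]
Using a partition of unity, we see that the ideal $\fa$ is a $\cC(X,\R)$-submodule.

The annihilator of $\g/\fa$ is a closed ideal of finite codimension in $\cC(X,\R)$, so it consists of the functions vanishing on a finite set $F$. A section vanishing on $F$ is a finite sum of sections multiplied by such functions, so it lies in $\fa$. Thus $d\sigma$ factors through $\bigoplus_{x\in F}\fk_x$. Since the $K_x$ are simply connected, the claim follows.

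(b) Choose $\xi\in\g$ with $\exp\xi=g$ on $F$. Near $F$ the section $\exp(-\xi)g$ is close to $1$, so it equals $\exp\eta$ there for some $\eta\in\g$. Put $g_0=\exp\xi\exp\eta$.
\end{proof}

\begin{itemize}
\item[$\bullet$] The smallest set $F$ in (a) is the {\it support} of $\sigma$. Evaluation on the support extends $\sigma$ to a representation $\sigma^\sharp$ of the whole group $\cG$. The operation $\sharp$ respects direct sums and tensor products.
\end{itemize}
By (a), the kernel of $G\to\cG_0$ acts trivially in all irreducible representations, hence in all representations. Therefore
\begin{equation}\label{cover}
E(G)=E(\cG_0).
\end{equation}

\subsection{The second dual of the identity component}

\begin{tm}\label{gauge}
There is an isomorphism of topological groups $\varTheta:\wt{\cG_0}\to\cG$ whose composition with $\cG_0\to\wt{\cG_0}$ is the inclusion. It satisfies $\sigma(u)=\sigma^\sharp(\varTheta u)$ for all finite-dimensional representations $\sigma$.
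\end{tm}

\begin{proof}
1. By properties $1^\circ$ and $3^\circ$, evaluation at $x$ induces a homomorphism $\wt{\cG_0}\to\wt{K_x}=K_x$. Denote it by $u\mapsto u(x)$.

Trivialize the bundle over a closed set $T\subseteq X$, and embed the fibre in some $U(k)$. This gives a representation of $\cG_0$ in $\cC(T,M_k)$. Its extension to $E(\cG_0)$ sends $u$ to the function $x\mapsto u(x)$. Hence $\varTheta u=(u(x))_{x\in X}$ is a continuous section, and $\varTheta$ is a continuous homomorphism.

Lemma \ref{eval}(a) and properties $1^\circ$, $2^\circ$ give $\sigma(u)=\sigma^\sharp(\varTheta u)$. So $\varTheta$ is injective.

2. Fix $g\in\cG$ and $n\in\N$. Let $d$ bound the dimensions of the irreducible representations of $E_n$. Let $Y$ be the compact space of unital $*$-homomorphisms $E_n\to M_{d!}$, with the topology of pointwise convergence. Then $E_n$ is a subalgebra of $\cC(Y,M_{d!})$. We claim that {\it the function $y\mapsto y^\sharp(g)$ is continuous on $Y$}.

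Let $y_0\in Y$ have support $F$, and let $g_0\in\cG_0$ agree with $g$ on an open set $U\supseteq F$. Since $X\setminus U$ is compact, there are finitely many $\xi_i\in\g$, vanishing on $F$, such that
\[
\sum_i\langle\xi_i(x),\eta\rangle^2\ge|\eta|^2,\qquad x\notin U,\ \eta\in\fk_x.
\]
For $y\in Y$, the Hilbert--Schmidt form $|dy(\cdot)|^2$ is an invariant form on the sum of the $\fk_x$ over the support of $y$. So the simple ideals are orthogonal for it, and on each of them it is a multiple of the given scalar product. Only finitely many simple Lie algebras occur, and each has finitely many representations of dimension $d!$. Hence the non-zero multiples are bounded below by some $c>0$.

It follows that $\sum_i|dy(\xi_i)|^2\ge c$ whenever the support of $y$ is not contained in $U$. This sum is continuous in $y$ and vanishes at $y_0$. So for $y$ near $y_0$ the support lies in $U$, and $y^\sharp(g)=y(g_0)$. This proves the claim.

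3. Let $B$ be the set of functions in $\cC(Y,M_{d!})$ which, on each pair of points, agree with some element of $E_n$. This is a $C^*$-algebra containing $E_n$. By step 2 and Lemma \ref{eval}(b), it contains the function $y\mapsto y^\sharp(g)$.

Every irreducible representation of $B$ is contained in the evaluation at some point of $Y$. The algebras $B$ and $E_n$ have the same image under each sum $y_1\oplus y_2$ of two evaluations. So irreducible representations of $B$ stay irreducible on $E_n$, and inequivalent ones stay inequivalent. By Kaplansky's Stone--Weierstrass theorem for type I algebras \cite[\S11.1]{Di}, $B=E_n$.

4. We obtain a unitary $u_n\in E_n$ with $\sigma(u_n)=\sigma^\sharp(g)$ for all irreducible representations $\sigma$ of $E_n$. The elements $u_n$ are compatible, so they define a unitary $u\in E(\cG_0)$. It satisfies \eqref{mult}, and $\varTheta u=g$. Thus $\varTheta$ is bijective.

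On the open subgroup $\cG_0$ the inverse of $\varTheta$ is the natural map $\cG_0\to\wt{\cG_0}$, which is continuous. So $\varTheta$ is a homeomorphism.
\end{proof}

\subsection{The criterion of reflexivity}

\begin{proof}[Proof of Theorem \ref{II}]
The formula $\wt{\cG_0}=\cG$ is Theorem \ref{gauge}. Together with Theorem \ref{crit} it gives (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is trivial.

Let us prove (ii)$\Rightarrow$(iii). Let $H$ be a reflexive group with Lie algebra $\g$. By property $4^\circ$ we may assume that $H$ is connected. By \eqref{cover}, the covering $G\to H$ induces a homomorphism
\[
\cG=\wt G\longrightarrow\wt H=H.
\]
It is a local isomorphism, and it maps $\cG_0$ onto $H$. Let $Z$ be its kernel and put $Z_0=Z\cap\cG_0$. Then $\cG=\cG_0Z$ and $H=\cG_0/Z_0$. The subgroup $Z$ is discrete and normal, so it commutes with $\cG_0$. Hence it consists of sections with central values.

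Take $z\in Z$ and $x\in X$, and let $Z_0(x)\subseteq K_x$ be the group of values of $Z_0$ at $x$. A faithful representation of $K_x/Z_0(x)$ gives a representation $\sigma$ of $\cG_0$ that factors through $H$. By property $1^\circ$, $\sigma^\sharp(z)=1$. Thus $z(x)\in Z_0(x)$.

The centres of the fibres are finite, so two central sections agree on a clopen set. By compactness, $X$ has a finite clopen partition such that on each piece $z$ equals an element of $\cG_0$. Patching the homotopies, we get $z\in\cG_0$. Hence $\cG=\cG_0$.
\end{proof}

\begin{ex}
A simply connected compact Lie group is $2$-connected. So over a finite CW-complex of dimension at most $2$ any two sections are homotopic, and $\cG$ is reflexive. This covers loop groups, twisted loop groups, and gauge groups over compact surfaces.
\end{ex}

\begin{ex}
The group of components of $\cC(S^n,K)$ is $\pi_n(K)$. By Bott's theorem, for $1\le n<2N$ the group $\cC(S^n,SU(N))$ is reflexive exactly when $n=1$ or $n$ is even. If $X$ is a closed connected oriented $3$-manifold and $K\ne1$, then $[X,K]=\pi_3(K)\ne0$. So no Banach--Lie group with Lie algebra $\cC(X,\fk)$ is reflexive.
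\end{ex}

\section{Duality for Banach--Lie groups}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{I}]
1. (ii)$\Rightarrow$(i). Let $G$ be nearly reflexive. It is of Moore type by Proposition \ref{hopf}. Choose $r>0$ such that the composition $\g\xrightarrow{\exp}G\to\wt G$ is a topological embedding on the closed ball of radius $r$.

Suppose that none of the maps $d\pi_n:\g\to E_n$ is bounded below. Then there are $\xi_n$ with $\|\xi_n\|=r$ and $\|d\pi_n(\xi_n)\|<1/n$. The images of $\exp\xi_n$ tend to $1$ in $\wt G$, which contradicts the choice of $r$.

So some $d\pi_n$ is a topological embedding. The subhomogeneous algebra $E_n$ embeds into $\ell^\infty(I,M_N)=\cC(\beta I,M_N)$ for some set $I$ and some $N$. This gives (i).

2. (iii)$\Rightarrow$(i). This follows from step 1, because condition (i) passes to closed subalgebras.

3. (i)$\Rightarrow$(iii). Let $\g\subseteq\cC(X,\fu(N))$, and let $\m$ be as in Theorem \ref{bidual}. Let $L_j$ be the simply connected compact group with Lie algebra $\fl_j$, and put
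\[
M=\z\times\prod_j\cC(\varOmega_j,L_j).
\]
The spaces $\varOmega_j$ are totally disconnected, so locally constant maps are dense in $\cC(\varOmega_j,L_j)$, and these groups are connected. By Theorem \ref{II} and properties $2^\circ$, $3^\circ$, the group $M$ is reflexive. Its Lie algebra $\m$ contains $\g$ as a closed subalgebra.

4. (i)$\Rightarrow$(ii). Let $G$ be the simply connected group with Lie algebra $\g$. It is of Moore type by Theorem \ref{moore}. Let $j:G\to M$ integrate the inclusion $\g\subseteq\m$.

Every representation of $\g$ extends to $\m$, and by \eqref{cover} every representation of $\m$ integrates to $M$. So every representation of $G$ factors through $j$. By property $1^\circ$, the continuous homomorphism
\[
\wt j:\wt G\to\wt M=M
\]
is injective.

Let $\iota:G\to\cC(X,M_N)$ and $\iota':M\to\cM$ integrate the inclusions of $\g$ and $\m$. Then $\iota=\iota'\circ j$, and therefore
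\[
\iota'(\wt ju)=\iota(u)\in\cC(X,M_N),\qquad u\in\wt G.
\]
If $u$ is close to $1$, then $\wt ju=\exp\zeta$, where $\zeta\in\m$ has norm less than $1$ and depends continuously on $u$. Hence $\zeta=\log\iota(u)$ lies in $\cC(X,M_N)$, and by \eqref{cap} it lies in $\g$. Since $\wt j$ is injective, $u$ is the image of $\exp\zeta\in G$.

So the map $G\to\wt G$ has a continuous local section sending $1$ to $1$. It is also injective near $1$, because $\iota$ is. Thus it is a local isomorphism.

5. It follows that $\varGamma(\g)=\wt G$ is a Banach--Lie group with Lie algebra $\g$. Its identity component $\varGamma_0$ is the quotient of $G$ by the common kernel of all representations. So $E(\varGamma_0)=E(G)$ and $\wt{\varGamma_0}=\varGamma(\g)$. By Theorem \ref{crit}, $\varGamma_0$ is reflexive if and only if $\varGamma_0=\varGamma(\g)$.
\end{proof}

\subsection{Homotopy invariance of the obstruction}

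By \eqref{cover} and Theorem \ref{gauge}, the group $\varGamma(\g)$ of a gauge algebra is the full gauge group. For other algebras its group of components can be found by deformation.

\begin{prop}
Let $\varphi_t:\g\to\mathfrak h$, $t\in[0,1]$, be a pointwise continuous family of bounded homomorphisms of subhomogeneous Lie algebras. Then $\varphi_0$ and $\varphi_1$ induce the same map $\pi_0\varGamma(\g)\to\pi_0\varGamma(\mathfrak h)$.
\end{prop}

\begin{proof}
Let $G$ and $H$ be the simply connected groups. By the Banach--Steinhaus theorem the $\varphi_t$ are uniformly bounded. So the induced maps $E(G)\to E(H)$ are equicontinuous. They depend continuously on $t$ on products of exponentials, which span a dense subspace, and hence on all of $E(G)$. Thus $t\mapsto\wt{\varphi_t}(u)$ is a path in $\varGamma(\mathfrak h)$ for each $u\in\varGamma(\g)$.
\end{proof}

\begin{ex}
For a subhomogeneous $\g$, consider the algebra of continuous paths $\xi:[0,1]\to\g$ with $\xi(0)=0$. It is subhomogeneous, and the maps $(\varphi_t\xi)(s)=\xi(ts)$ deform its identity map to zero. So it is the Lie algebra of a reflexive group. Consequently every subhomogeneous Lie algebra is a quotient of the Lie algebra of a reflexive group.
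\end{ex}

\subsection{Successive duals}

One might expect the obstruction to disappear after passing to the dual object. It does not.

\begin{tm}\label{iter}
Let $\cG$ be as in Theorem \ref{II}, and suppose that $\varPi=\cG/\cG_0$ is abelian and non-trivial. Then $\cG$ is of Moore type and $\wt\cG\cong\cG\times\varPi$. All the successive duals $H^\dagger,H^{\dagger\dagger},\dots$ of $H=\cC^\star(\cG_0)$ are defined, and none of them is reflexive. The dual of order $2k+2$ is $\cC^\star(\cG\times\varPi^k)$.
\end{tm}

\begin{proof}
1. By Theorem \ref{gauge} and properties $2^\circ$, $3^\circ$, the group $\cG_0\times\varPi$ is of Moore type, with second dual $\cG\times\varPi$. Consider the homomorphism
\[
\gamma:\cG\to\cG\times\varPi\subseteq E(\cG_0\times\varPi),\qquad\gamma(g)=(g,g\cG_0).
\]
The closed span of its image is an algebra containing $\cG_0\times1$. So it contains $\cG\times1$, and then also $1\times\varPi$. Hence it is the whole of $E(\cG_0\times\varPi)$.

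Let $\pi$ be a representation of $\cG$. Extend $\pi|_{\cG_0}$ to $E(\cG_0)$, and put $\pi'(g)=\pi|_{\cG_0}(\varTheta^{-1}g)$. This is a representation of $\cG$ which agrees with $\pi$ on $\cG_0$. Its values lie in the $C^*$-algebra generated by $\pi(\cG_0)$.

The operators $\pi(g)$ and $\pi'(g)$ act in the same way by conjugation on $\pi(\cG_0)$. So $\tau(g)=\pi'(g)^{-1}\pi(g)$ commutes with $\pi(\cG_0)$, hence with $\pi'(\cG)$, and $\tau$ is a representation of $\varPi$. Thus $\pi=\pi'\tau$ is the composition of $\gamma$ with a representation of $\cG_0\times\varPi$.

Therefore $\gamma$ induces an isomorphism $E(\cG)\cong E(\cG_0\times\varPi)$, and this isomorphism preserves the comultiplication. So $\cG$ is of Moore type and $\wt\cG\cong\cG\times\varPi$.

2. By Theorem \ref{crit}, $\cC^\star(G)^{\dagger\dagger}=\cC^\star(\wt G)$ for any group $G$ of Moore type. Step 1 and properties $2^\circ$, $3^\circ$ now give the formula for the even duals. None of them is reflexive, by Theorem \ref{II}.

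An odd dual has the form $\cK(G)$, where $\cC^\star(\wt G)$ is the next even dual. If $\cK(G)$ were reflexive, the map $\cC^\star(\wt G)\to E(G)$ would be an envelope. Then $E(\wt G)=E(G)$, and $\wt G$ would be reflexive by Theorem \ref{crit}. We have just seen that it is not.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ak03} S.~S.~Akbarov, Pontryagin duality in the theory of topological vector spaces and in topological algebra, J. Math. Sci. 113 (2003), 179--349.
\bibitem{Ak08} S.~S.~Akbarov, Holomorphic functions of exponential type and duality for Stein groups with algebraic connected component of identity, arXiv:0806.3205.
\bibitem{Ak16} S.~S.~Akbarov, Envelopes and refinements in categories, with applications to functional analysis, Dissertationes Math. 513 (2016); with Errata, arXiv:1110.2013.
\bibitem{Ak13} S.~S.~Akbarov, Continuous and smooth envelopes of topological algebras, arXiv:1303.2424.
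\bibitem{Ak18} S.~S.~Akbarov, On continuous duality for Moore groups, arXiv:1803.02812.
\bibitem{Ar94} O.~Yu.~Aristov, Characterization of strict $C^*$-algebras, Studia Math. 112 (1994), 51--58.
\bibitem{Ar20} O.~Yu.~Aristov, On holomorphic reflexivity conditions for complex Lie groups, arXiv:2002.03617.
\bibitem{Au} L.~Au\ss enhofer, Contributions to the duality theory of abelian topological groups and to the theory of nuclear groups, Dissertationes Math. 384 (1999).
\bibitem{Ch} M.~J.~Chasco, Pontryagin duality for metrizable groups, Arch. Math. 70 (1998), 22--28.
\bibitem{Chu} H.~Chu, Compactification and duality of topological groups, Trans. Amer. Math. Soc. 123 (1966), 310--324.
\bibitem{Di} J.~Dixmier, $C^*$-algebras, North-Holland, 1977.
\bibitem{JN} B.~Janssens, K.-H.~Neeb, Norm continuous unitary representations of Lie algebras of smooth sections, arXiv:1302.2535.
\bibitem{Ja} H.~Jarchow, Locally convex spaces, Teubner, 1981.
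\bibitem{Ku} Yu.~Kuznetsova, A duality for Moore groups, J. Operator Theory 69 (2013), 571--600.
\bibitem{Ne} K.-H.~Neeb, Towards a Lie theory of locally convex groups, Japan. J. Math. 1 (2006), 291--468.
\bibitem{NS} K.-H.~Neeb, H.~Sepp\"anen, Borel--Weil theory for groups over commutative Banach algebras, arXiv:0909.1697.
\bibitem{Pe} V.~Pestov, Free abelian topological groups and the Pontryagin--van Kampen duality, Bull. Austral. Math. Soc. 52 (1995), 297--311.
\bibitem{Ph} N.~C.~Phillips, Inverse limits of $C^*$-algebras, J. Operator Theory 19 (1988), 159--195.
\bibitem{Sm} M.~F.~Smith, The Pontrjagin duality theorem in linear spaces, Ann. of Math. 56 (1952), 248--253.
\bibitem{Wa} H.~Wang, A theory of locally convex Hopf algebras, arXiv:2408.03805.
\end{thebibliography}

\end{document}
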